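\documentclass[runningheads,a4paper,envcountsame]{llncs}

\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\ns}[1]{{}^{*}\!#1}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\rset}[1]{[#1\rangle}
\newcommand{\mon}[1]{\langle #1\rangle_{\Nat}}
\newcommand{\grp}[1]{\langle #1\rangle_{\Int}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\pfo}{\textup{\textsc{PFO}}}

\begin{document}

\mainmatter

\title{Deciding the positive first-order theory\\ of Petri net reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Deciding the positive theory of Petri net reachability}
\institute{}

\maketitle

\begin{abstract}
The reachability relation of a Petri net is decidable, but its first-order
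theory is undecidable in general: one positive and one negative occurrence
of the relation are enough. When all occurrences are positive, decision
procedures are known for the quantifier prefix $\forall^*\exists^*$ and for
a few particular sentences beyond it.

We prove that the whole positive theory is decidable, with arbitrary
alternation of quantifiers and arbitrary Presburger side conditions. As a
consequence, one can decide all first-order sentences in which liveness of
markings occurs with a single polarity, such as ``for every workload there
is a supply of resources that makes the net live''.

Our starting point is the argument by which Jan\v{c}ar (2016) decided
structural liveness. We show that every true positive sentence has a
semilinear witness, which a theorem of Leroux allows us to find. False
sentences need not have semilinear refutations, and we refute them by nets
that approximate universal quantifiers from above.
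\end{abstract}

\section{Introduction}\label{sec:intro}

Much of the algorithmic theory of Petri nets rests on the
\emph{reachability} problem, which is decidable~\cite{Mayr84} and
Ackermann-complete~\cite{LS19,CO21,Leroux21}. Questions about a whole family
of initial markings put quantifiers in front of reachability, and this
quickly leads to undecidability. Already the inclusion of reachability sets,
\[
\forall M:\ \neg(M_1\trans{*}M)\ \lor\ M_2\trans{*}M,
\]
is undecidable by Rabin's theorem (see~\cite{Hack76}). Darondeau, Demri,
Meyer and Morvan~\cite{DDMM12} showed that undecidability persists in many
weak logics of reachability graphs.

The sentence above uses reachability with both signs. The \emph{positive}
theory allows only one sign, while its quantifiers range over all markings
and Presburger constraints may be used freely. Its existential sentences
reduce to reachability. Its $\forall^*\exists^*$ sentences ask if a
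semilinear set is included in a reachability set, which is decidable by the
results of Hauschildt~\cite{Hauschildt90} and Leroux~\cite{Leroux13};
see~\cite{GRE23,GCL25} for recent treatments. Some particular sentences with
the prefix $\exists^*\forall^*\exists^*$ have been decided too, notably
co-finiteness of a reachability set~\cite{JLS19}, the existence of a
cut-off~\cite{HS20}, and the test for containing a shifted linear set that
is used in deciding semilinearity~\cite{Hauschildt90,GRE23}.

To our knowledge, decidability has been open for the positive theory, and
already for the general prefix $\exists^*\forall^*\exists^*$ (though we know
of no paper that poses the question in exactly this form). Here is a
concrete instance. Divide the places of a net into workload places and
resource places, and ask if
\begin{equation}\label{eq:scalable}
\text{for every workload $x$ there are resources $y$ such that the marking
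$(x,y)$ is live.}
\end{equation}
The negation of~(\ref{eq:scalable}) is a positive
$\exists^*\forall^*\exists^*$ sentence.

We prove that the positive theory is decidable. The plan is taken from
Jan\v{c}ar's proof for structural liveness~\cite{Jancar17}. He observed that
the non-live markings are generated by a net, and that this possibly
nonsemilinear set need not be computed. In the case that lacked a finite
witness, the set contains every marking. It is then semilinear, and Leroux's
acceleration theorem~\cite{Leroux13} supplies the witness. The opposite case
is confirmed by a reachability test.

We show that the first half of this argument survives any alternation of
quantifiers: a true positive sentence is already true of a semilinear part of
the reachability relation. The second half needs a new construction. In an
example from~\cite{Jancar17}, a marking with parameters $x,y$ is live iff
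$y>2^x$, so~(\ref{eq:scalable}) holds but no Presburger-definable choice of
$y$ shows it. We therefore replace each universal quantifier with a net that
approximates it from above, and we prove that some such replacement turns a
false sentence into a negative instance of reachability.

Besides~\cite{Leroux13}, we use Leroux's theorem on almost semilinear
sets~\cite{Leroux11,Leroux12}, the ideal decomposition of runs by Leroux and
Schmitz~\cite{LS15}, and reachability with one inhibitor
arc~\cite{Reinhardt08,Bonnet11}. Our notion of a tame set is close in spirit
to the partitions of reachability sets in~\cite{GRE23,GCL25}; the new point
is that it is preserved by universal quantification.

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:main}
contains the proof. Section~\ref{sec:rem} discusses consequences and limits
of the result.

\section{Basic definitions}\label{sec:def}

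We write $\Nat,\Int,\Rat,\Real$ for the nonnegative integers, integers,
rationals and reals, and $|w|$ for the maximum norm of a vector $w$. For
$F\subseteq\Int^d$, the monoid, the group and the real convex cone generated
by $F$ are denoted by $\mon{F}$, $\grp{F}$ and $\cone(F)$.

\subsubsection*{Nets.}
A \emph{net} $N=(P,T,W)$ has finite sets $P$ of \emph{places} and $T$ of
\emph{transitions}, and weights $W(p,t),W(t,p)\in\Nat$. \emph{Markings} are
vectors in $\Nat^P$. A transition $t$ can fire in $M$ if $M(p)\geq W(p,t)$
for all $p$; it then removes $W(p,t)$ tokens from each place $p$ and adds
$W(t,p)$ tokens to it. We write $M\trans{\sigma}M'$ if firing the sequence
$\sigma\in T^*$ leads from $M$ to $M'$, and $M\trans{*}M'$ if there is such
a sequence. We put $\rset{M}=\{M'\mid M\trans{*}M'\}$.

\subsubsection*{Semilinear sets.}
A set $b+\mon{F}$, with $b\in\Int^d$ and finite $F\subseteq\Int^d$, is
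\emph{linear}. Finite unions of linear sets are \emph{semilinear}. These are,
effectively, the sets definable in Presburger arithmetic~\cite{GS66}, which
is a decidable theory. By quantifier elimination, they are also the finite
unions of solution sets of systems of linear inequalities and congruences.

\subsubsection*{Net-definable sets.}
A set $X\subseteq\Nat^d$ is \emph{net-definable} if
\[
X=\{x\in\Nat^d\mid (x,0,\dots,0)\in\rset{M_0}\}
\]
for some net with at least $d$ places and some marking $M_0$. Such sets are
also known as sections of vector addition systems. Semilinear subsets of
$\Nat^d$ and reachability relations are net-definable, and so is
$\{(x,y)\mid y\leq 2^x\}$. By standard constructions the class is effectively
closed under union, intersection, cartesian product, projection and
permutation of coordinates (cf.~\cite{Hack76,CCLP17}).

\subsubsection*{The positive theory.}
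\emph{Positive formulas} are built by $\land,\lor,\exists,\forall$ from
Presburger formulas and from atoms $(y_1,\dots,y_d)\in X$, where $X$ is a
net-definable set given by a marked net. Variables range over $\Nat$, and
different atoms may use different nets. The problem $\pfo$ asks if a given
positive sentence is true. By the closure properties above, every positive
sentence can be effectively put in the form
\begin{equation}\label{eq:sentence}
Q_1y_1\,Q_2y_2\cdots Q_ny_n:\ (y_1,\dots,y_n)\in R,
\end{equation}
where $Q_i\in\{\exists,\forall\}$ and $R$ is net-definable.

We also let quantifiers act on sets, always on the last coordinate. For
$X\subseteq\Nat^{d+1}$, the \emph{column} of $X$ over $x\in\Nat^d$ is
$\{y\mid(x,y)\in X\}$. The set $\exists X$ consists of the points whose
column is nonempty, and $\forall X$ of those whose column is $\Nat$.

\section{The positive theory is decidable}\label{sec:main}

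This section is devoted to the following result.

\begin{theorem}\label{th:main}
The problem $\pfo$ is decidable. Moreover, a true
sentence~\textup{(\ref{eq:sentence})} remains true when $R$ is replaced with
a suitable semilinear subset of $R$.
\end{theorem}

Results quoted from the literature are stated as lemmas, and the steps of our
proof as propositions. Three lemmas come now, and a fourth comes when we
discuss runs.

\begin{lemma}\label{lem:reach}\textup{\cite{Mayr84,Reinhardt08,Bonnet11}}
Reachability is decidable, even for nets in which one transition tests one
place for zero.
\end{lemma}

\begin{lemma}\label{lem:flat}\textup{\cite{Leroux13}}
If $S\subseteq\rset{M_0}$ is semilinear, then there are
$\sigma_1,\dots,\sigma_k\in T^*$ such that every marking in $S$ is reached
from $M_0$ by a sequence in $\sigma_1^*\cdots\sigma_k^*$.
\end{lemma}

For fixed $\sigma_1,\dots,\sigma_k$, the statement that
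$\sigma_1^{n_1}\cdots\sigma_k^{n_k}$ leads from $M_0$ to $M$ is effectively a
Presburger formula in $n_1,\dots,n_k,M$. Indeed, it suffices to check that
the first and the last iteration of each $\sigma_i$ can fire.

\begin{lemma}\label{lem:almost}\textup{\cite{Leroux11,Leroux12}}
Every net-definable set is a finite union of sets $b+\calP$, where $\calP$ is
a submonoid of $\Nat^d$ such that $\Rat_{\geq0}\calP$ is first-order
definable in $(\Rat,+,<)$. In particular, the topological closure of
$\cone(\calP)$ is a rational polyhedral cone.
\end{lemma}

We also need a well-known elementary fact. Let a finite set
$F\subseteq\Int^d$ span a space $V$, and let $\cone(F)$ be given inside $V$
by inequalities $\ell_j(z)\geq0$, where the rational linear forms $\ell_j$
are nonzero on $V$. Then there is a constant $c$ such that
\begin{equation}\label{eq:deep}
\text{if $z\in\grp{F}$ and $\ell_j(z)\geq c$ for all $j$, then
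$z\in\mon{F}$.}
\end{equation}
To see this, round coefficients down to get
$\cone(F)\cap\grp{F}\subseteq Z+\mon{F}$ for a finite $Z\subseteq\grp{F}$.
Choose $u\in\mon{F}$ with $u+Z\subseteq\mon{F}$, and let $c$ bound all
$\ell_j(u)$.

\subsubsection*{Semilinear interiors.}
It is convenient to speak about points at infinity. They occur only in the
correctness proof, not in the algorithm. We fix a nonprincipal ultrafilter on
$\Nat$ and write $\ns{A}$ for the ultrapower of a set $A$. The elements of
$\ns{\Int}\smallsetminus\Int$ are called \emph{infinite}. We use two textbook
principles (see, e.g.,~\cite{Goldblatt98}).
\begin{itemize}
\item \emph{Transfer}: a first-order statement about sets $A$ holds iff it
holds for the sets~$\ns{A}$.
\item \emph{Saturation}: if an internal set is covered by countably many
internal sets, then it is covered by finitely many of them. In particular, an
internal set with infinitely many elements is uncountable.
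\end{itemize}
Every set that is first-order definable, with parameters, from sets $\ns{A}$
is internal. All semilinear sets, affine functions, affine subspaces and
shift vectors below are standard objects with rational coefficients, so there
are countably many of them.

The \emph{interior} of $X\subseteq\Nat^d$ is
\[
X^\circ=\bigcup\,\{\,\ns{S}\mid S\subseteq X\text{ is semilinear}\,\}.
\]
Any union of sets $\ns{S}$ with $S$ semilinear is called \emph{open}. For
example, if $X=\{(x,y)\mid y\leq2^x\}$ and $x$ is infinite, then
$(x,y)\in X^\circ$ iff $y\leq cx$ for some $c\in\Nat$. For
$U\subseteq\ns{\Nat}^{d+1}$ we define $\exists U$ and $\forall U$ as before,
with $y$ ranging over $\ns{\Nat}$.

\begin{proposition}\label{prop:commute}
For net-definable $X,Y$ we have $(\exists X)^\circ=\exists(X^\circ)$,
$(X\cup Y)^\circ=X^\circ\cup Y^\circ$, and
$(X\cap Y)^\circ=X^\circ\cap Y^\circ$. Hence, if a set $A$ is defined by a
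positive formula without $\forall$, then $A^\circ$ is defined over
$\ns{\Nat}$ by the same formula with each net-definable set replaced by its
interior.
\end{proposition}

\begin{proof}
The inclusions $\supseteq$ and the claim for $\cap$ are immediate.

Let $X\subseteq\Nat^{d+1}$, and let $S\subseteq\exists X$ be semilinear. Add
to the net for $X$ a transition $e$ that removes a token from place $d{+}1$.
All markings $(x,0,\dots,0)$ with $x\in S$ are now reachable, and by
Lemma~\ref{lem:flat} they are reachable within one language
$\sigma_1^*\cdots\sigma_k^*$. Let $S'$ consist of the pairs $(x,y)$ such that
$(x,0,\dots,0)$ is reached by a sequence of this language with $y$
occurrences of $e$. Then $S'$ is semilinear and $S\subseteq\exists S'$.
Deleting the occurrences of $e$ shows that $S'\subseteq X$. Thus
$\ns{S}\subseteq\exists(X^\circ)$.

For $\cup$, apply the claim for $\exists$ to
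$(X\times\{0\})\cup(Y\times\{1\})$. The last statement follows by induction
on the formula, since interiors clearly commute with permuting coordinates
and with adding dummy ones.
\qed
\end{proof}

We now fix a sentence~(\ref{eq:sentence}). For any $S\subseteq\Nat^n$ put
$S_n=S$ and $S_k=Q_{k+1}S_{k+1}$ for $k=n{-}1,\dots,0$. In particular this
defines sets $R_k\subseteq\Nat^k$, and the sentence is true iff
$R_0\neq\emptyset$. We also evaluate the sentence on the interior of $R$:
\[
U_n=R^\circ,\qquad U_k=Q_{k+1}U_{k+1}.
\]

\begin{proposition}\label{prop:open}
$U_k$ is the union of the sets $\ns{S_k}$ over all semilinear $S\subseteq R$.
In particular, $U_k$ is open.
\end{proposition}

\begin{proof}
We use downward induction on $k$; the case $k=n$ and the step for $\exists$
are immediate. If $a\in\forall U_{k+1}$, then $\{a\}\times\ns{\Nat}$ is
covered by the sets $\ns{S_{k+1}}$. By saturation finitely many sets $S$
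suffice, and their union is a semilinear $S\subseteq R$ with $a\in\ns{S_k}$.
The converse inclusion holds by transfer.
\qed
\end{proof}

So $U_0\neq\emptyset$ gives a semilinear witness of truth. It remains to
refute the sentence, effectively, when $U_0=\emptyset$. We first study the
shape of the sets $U_k$.

\subsubsection*{Cells and tame sets.}
A \emph{flat} is a nonempty affine subspace $H\subseteq\Rat^d$; by $V(H)$ we
denote the real vector space parallel to it. The linear part of an affine
function $g$ is written $\bar g$. For each $a\in\ns{\Int}^d$ there is a least
flat $H$ with $a\in\ns{H}$, and we say that $a$ is \emph{generic in} $H$. If
$g$ is not constant on this flat, then $g(a)$ is infinite. Indeed, $g(a)$ has
a standard denominator, so a finite value would be standard and would define
a smaller flat.

Let $a$ be generic in $H$. We call $y\in\ns{\Int}$ \emph{free over} $a$ if
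$(a,y)$ is generic in $H\times\Rat$. Otherwise $y=f(a)$ for an affine
function $f$, and $(a,y)$ is generic in the graph of $f$ over $H$. Only
countably many $y$ are not free over $a$.

A \emph{cell} in a flat $H$ is a nonempty set
\[
L=\{x\in H\cap\Gamma\mid g_1(x)\geq0,\dots,g_s(x)\geq0\},
\]
where $\Gamma\subseteq\Int^d$ is a union of cosets of $q\Int^d$ for some
$q\geq1$, the functions $g_i$ are affine, and the open cone
\[
C(L)=\{w\in V(H)\mid \bar g_1(w)>0,\dots,\bar g_s(w)>0\}
\]
is nonempty. It is a cell \emph{around} $a$ if $a\in\ns{L}$ and $a$ is
generic in $H$.

An \emph{$\varepsilon$-shift} of $L$ is an integer vector $w\in V(H)$ with
$\bar g_i(w)\geq\varepsilon|w|$ for all $i$. A property holds for
\emph{almost all shifts} of $L$ if there is $m\geq1$, called a
\emph{modulus}, such that for every $\varepsilon>0$ it holds for all but
finitely many $\varepsilon$-shifts in $m\Int^d$.

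Let $U\subseteq\ns{\Nat}^d$ be any set. A vector $w$ is \emph{safe} (for $U$
on $L$) if
\[
L+w\subseteq L\quad\text{and}\quad (U\cap\ns{L})+w\subseteq U.
\]
Sums of safe vectors are safe. We say that $U$ is \emph{stable on} $L$ if
almost all shifts of $L$ are safe, and that $U$ is \emph{tame} if every point
of $\ns{\Int}^d$ has a cell around it on which $U$ is stable. We will use the
following simple facts.
\begin{enumerate}[(C1)]
\item \emph{If $S$ is semilinear and $a\in\ns{S}$, then $S$ contains a cell
around $a$.}

Among the systems describing $S$ take one that $a$ satisfies. Restrict it to
the flat $H$ of $a$, and drop the inequalities that are constant on $H$. The
remaining $g_i(a)$ are positive and infinite. Hence $\bar g_i(a-b)>0$ for a
standard $b\in H$, and the cone is nonempty by transfer.

\item \emph{Let $U$ be open, let $a\in U$ be generic in $H$, and let
$u\in V(H)$ be rational. Then $a+tu\in U$ for all sufficiently divisible
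$t\in\Int$.}

By (C1), $\ns{L}\subseteq U$ for a cell $L$ around $a$, and the inequalities
of $L$ hold at $a$ with infinite margins.

\item \emph{Let $L$ be a cell in $H$, and let an affine function $g$ be
bounded below on $L$ and not constant on $H$. Then $\bar g$ is positive on
$C(L)$, and for each $\varepsilon>0$ there is $\varepsilon'>0$ such that
$\bar g(w)\geq\varepsilon'|w|$ for all $\varepsilon$-shifts $w$.
Consequently, stability passes from a cell to any smaller cell in the same
flat.}

Since $L$ contains a progression in each rational direction of $C(L)$, the
form $\bar g$ is nonnegative on $C(L)$. It is nonzero and the cone is open,
so it is positive there. The bound follows by compactness of the unit sphere.

\item \emph{Let $U$ be stable on a cell $L$ in $H$ with modulus $m$. If
$u\in C(L)$ is a nonzero integer vector and $u'\in V(H)\cap m\Int^d$, then
$tu+u'$ is safe for all large multiples $t$ of $m$.}

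For large $t$ these vectors are $\varepsilon$-shifts for a single
$\varepsilon>0$.
\end{enumerate}

\begin{proposition}\label{prop:nettame}
If $X$ is net-definable, then $\ns{X}$ and $X^\circ$ are tame.
\end{proposition}

\begin{proof}
Let $a$ be generic in $H$. By Lemma~\ref{lem:almost}, write
$X\cap H=\bigcup_i(b_i+\calP_i)$, and let $K_i\subseteq V(H)$ be the closure
of $\cone(\calP_i)$. By (C1) there is a cell $L$ around $a$ which, for each
$i$, is either contained in $b_i+K_i$ or disjoint from it.

Consider an index $i$ of the first kind. As $a$ is generic, $K_i$ spans
$V(H)$, so $\grp{\calP_i}$ contains $V(H)\cap m\Int^d$ for some $m$. By (C3),
$C(L)$ lies in the topological interior of $K_i$ within $V(H)$. For a given
$\varepsilon$, the normalized $\varepsilon$-shifts lie in a compact subset of
$C(L)$. Since $\cone(\calP_i)$ is convex and dense in $K_i$, this compact set
lies in the topological interior of $\cone(F)$ for a finite
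$F\subseteq\calP_i$. We may enlarge $F$ so that $\grp{F}=\grp{\calP_i}$.
By~(\ref{eq:deep}), all sufficiently long $\varepsilon$-shifts in $m\Int^d$
belong to $\calP_i$.

Hence almost all shifts $w$ of $L$ satisfy $L+w\subseteq L$ and
$(X\cap L)+w\subseteq X$. Such $w$ is safe for $\ns{X}$ by transfer. It is
safe for $X^\circ$ because, for each semilinear $S\subseteq X$, the set
$(S\cap L)+w$ is a semilinear subset of $X$.
\qed
\end{proof}

\subsubsection*{Quantifiers preserve tameness.}
We use a cylindrical decomposition of the kind familiar for Presburger
sets~\cite{Cluckers03}. For a cell $L$ in $H$ and affine functions $f,f'$
that are integer-valued on $L$, we define the \emph{sheet} and the
\emph{band}
\begin{align*}
L[f]&=\{(x,f(x))\mid x\in L\},\\
L(f,f')&=\{(x,y)\in L\times\Int\mid f(x)<y<f'(x)\}.
\end{align*}
We also allow $f'=\infty$.

In the next two propositions, $U\subseteq\ns{\Nat}^{d+1}$ is tame and
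$a\in\ns{\Int}^d$ is generic in $H$. If $f(a)\in\ns{\Int}$, then tameness at
$(a,f(a))$, together with (C1) and (C3), shows that $U$ is stable on $L[f]$
for every sufficiently small cell $L$ around $a$. In other words,
$(w,\bar f(w))$ is safe on $L[f]$ for almost all shifts $w$ of $L$.

\begin{proposition}\label{prop:cyl}
There are a cell $L$ around $a$ and affine functions $f_1,\dots,f_r$,
integer-valued on $L$ and satisfying $0=f_1<\dots<f_r<f_{r+1}=\infty$ on $L$,
such that:
\begin{enumerate}[a)]
\item $U$ is stable on each sheet $L[f_j]$;
\item each band $L(f_j,f_{j+1})$ is either empty or a cell in $H\times\Rat$
on which $U$ is stable; in the latter case $f_{j+1}-f_j$ is $\infty$ or is
not constant on $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
By tameness and saturation, $\{a\}\times\ns{\Nat}$ is covered by finitely
many points $(a,y)$ with $y$ not free, and by finitely many sets $\ns{L_i}$,
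where $L_i$ is a cell in $H\times\Rat$ on which $U$ is stable. The column of
$\ns{L_i}$ over $a$ is an interval intersected with some residue classes
modulo $q$, where $q$ can be chosen common to all $i$. The endpoints of these
intervals are rounded values of affine functions at $a$, so they are not
free.

Collect $0$, the nonnegative endpoints, and the finitely many values $y$
above. Whenever two collected values are at a finite distance, add all
integers between them. We get values $0=f_1(a)<\dots<f_r(a)$, and each gap
between consecutive values is empty or infinite. In an infinite gap,
including the one above $f_r(a)$, each residue class modulo $q$ lies in the
column of a single $\ns{L_i}$.

The integrality and order of the values $f_j(a)$, the emptiness of gaps, and
these inclusions are Presburger properties of $a$. By (C1) they hold for all
points of a cell $L$ around $a$, and we take $L$ small enough for a). Each
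residue class of a nonempty band has a point over $a$ with a free last
coordinate. It is therefore a cell in $H\times\Rat$, and it is contained in
some $L_i$. By (C3), $U$ is stable on each class, hence on the band.
\qed
\end{proof}

The delicate points of a band are those close to its edges. The next
proposition says that finitely many sheets control all of them.

\begin{proposition}\label{prop:edge}
Let $B=L(f,f')$ be a nonempty band from Prop.~\ref{prop:cyl}, with modulus
$m$. There are numbers $D\geq m$ and $m'\geq1$, and a cell $L'\subseteq L$
around $a$ on which $f'-f>D$, with the following property. For each
$\varepsilon>0$ there is $\theta>0$ such that, for all but finitely many
$\varepsilon$-shifts $w\in m'\Int^d$ of $L'$ and for all $x\in\ns{L'}$:
\begin{quote}
if $(x,f(x){+}\delta)\in U$ for all integers $1\leq\delta\leq D$, then\\
$(x{+}w,f(x{+}w){+}\delta)\in U$ for all integers
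$1\leq\delta\leq\theta|w|$.
\end{quote}
If $f'\neq\infty$, the same holds with $f'-\delta$ in place of $f+\delta$.
\end{proposition}

\begin{proof}
By symmetry we only treat the lower edge. Choose a cell $L_1\subseteq L$
around $a$ on which $f'-f>m$, and a modulus $m_1$, such that
$(w,\bar f(w))$ is safe on the sheets $L_1[f{+}1],\dots,L_1[f{+}m]$ for
almost all shifts $w$ of $L_1$. These sheets lie in $B$.

By (C4) there is a vector $(v,\eta)$ such that both $(v,\eta)$ and
$(v,\eta{+}m)$ are safe on $B$, $v\in m_1\Int^d$, and $h=\eta-\bar f(v)$ is a
positive multiple of $m$. Since $\gcd(h,h{+}m)=m$, there is $D\geq m$ such
that every $\delta>D$ can be written as
\[
\delta=\delta_0+k_1h+k_2(h{+}m),\quad\text{with }1\leq\delta_0\leq m
\text{ and }k_1,k_2\in\Nat.
\]
Choose a cell $L'\subseteq L_1$ around $a$ on which $f'-f>D$ and such that
$U$ is stable on $L'[f{+}1],\dots,L'[f{+}D]$. For a suitable multiple $m'$ of
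$m_1$, this already gives the conclusion for $\delta\leq D$.

Now let $D<\delta\leq\theta|w|$, and put $k=k_1+k_2\leq\delta$. By (C3), $w$
is an $\varepsilon'$-shift of $L_1$, where $\varepsilon'$ depends only on
$\varepsilon$. If $\theta$ is small enough in terms of $\varepsilon'$ and
$v$, then $w-kv\in m_1\Int^d$ is an $(\varepsilon'/2)$-shift of $L_1$ of norm
at least $|w|/2$. So for long $w$ we can move $(x,f(x){+}\delta_0)$ safely
along its sheet, to the point
\[
(x{+}w{-}kv,\ f(x{+}w{-}kv)+\delta_0)\in U\cap\ns{B}.
\]
Adding the safe vector $k_1(v,\eta)+k_2(v,\eta{+}m)$ gives the required
point.
\qed
\end{proof}

By (C1) and (C3), we may use the same $L'$, $D$, $m'$ and $\theta$ for all
edges of all bands over $L$.

\begin{proposition}\label{prop:tame}
If $U$ is tame, then so are $\exists U$ and $\forall U$. Hence all the sets
$U_k$ are tame.
\end{proposition}

\begin{proof}
Given $a$, take the cells $L'\subseteq L$ from Props.~\ref{prop:cyl}
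and~\ref{prop:edge}. Below, $w$ is a sufficiently long $\varepsilon$-shift of
$L'$ in $m''\Int^d$, where $m''$ is sufficiently divisible and does not
depend on $\varepsilon$. By (C3), for each nonempty band $L(f,f')$ with
$f'\neq\infty$ we have $\bar f'(w)-\bar f(w)\geq\varepsilon'|w|$, where
$\varepsilon'>0$ depends only on $\varepsilon$.

Let $x\in\ns{L'}$ and $(x,y)\in U$. This point lies on a sheet $L[f]$, in a
band $L(f,f')$ with $f'\neq\infty$, or in the top band $L(f,\infty)$. Let
$\eta$ be, respectively,
\[
\bar f(w),\qquad \tfrac12(\bar f(w)+\bar f'(w)),\qquad \bar f(w)+|w|.
\]
Then $(w,\eta)$ is a long $\varepsilon''$-shift of that sheet or band, with
$\varepsilon''$ depending only on $\varepsilon$, and so it is safe. Thus
$x+w\in\exists U$, and $\exists U$ is stable on $L'$.

Now let $x\in\ns{L'}\cap\forall U$. We check that $U$ contains all points
$(x{+}w,y)$ with $y\in\ns{\Nat}$. The points on sheets are covered by
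Prop.~\ref{prop:cyl}a). The points of a band $B=L(f,f')$ within distance
$\theta|w|$ of an edge are covered by Prop.~\ref{prop:edge}, where we may
assume $\theta\leq\varepsilon'/2$.

For the other points of $B$, let $m$ be the modulus of $B$, and let $J$ be
the set of multiples $\eta$ of $m$ with
\[
\bar f(w)+\theta|w|/2\ \leq\ \eta\ \leq\ \bar f'(w)-\theta|w|/2.
\]
If $f'=\infty$, we keep only the least such $\eta$. As before, all vectors
$(w,\eta)$ with $\eta\in J$ are safe on $B$. The column of $\ns{B}$ over $x$
is an interval with at least $m$ elements. Its translates by $J$ therefore
cover the interval from $f(x)+1+\min J$ to $f'(x)-1+\max J$. For long $w$
this includes all the remaining points. Thus $x+w\in\forall U$, and
$\forall U$ is stable on $L'$.

The statement about $U_k$ follows from Prop.~\ref{prop:nettame}.
\qed
\end{proof}

\subsubsection*{Finitely many non-free values matter.}
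Tameness restricts the values that a universal quantifier has to inspect.

\begin{proposition}\label{prop:few}
Let $U\subseteq\ns{\Nat}^{d+1}$ be open and tame, and let $H\subseteq\Rat^d$
be a flat. There is a finite set $E$ of affine functions such that the
following holds for every $a$ generic in $H$. If $(a,y)\in U$ for all
$y\in\ns{\Nat}$ that are free over $a$ or equal to $f(a)$ with $f\in E$, then
$a\in\forall U$.
\end{proposition}

\begin{proof}
Suppose first that $H=\{a\}$. If some non-free $y\in\ns{\Nat}$ has
$(a,y)\notin U$, we put one such value in $E$; otherwise $E=\emptyset$ works.

Let $\dim H\geq1$. Props.~\ref{prop:cyl} and~\ref{prop:edge} give data
$L,L',f_j,D$ around each generic point of $H$. By saturation, the integer
points of $\ns{H}$ are covered by the extensions of finitely many of these
cells $L'$ and of finitely many proper subflats of $H$. Let $E$ consist of
the functions $f_j+\delta$, for integers $|\delta|\leq D$, that belong to the
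selected cells.

Let $a$ satisfy the hypothesis. Being generic, it lies in $\ns{L'}$ for a
selected cell. Consider a non-free $y=g(a)\in\ns{\Nat}$ that is not covered
by $E$. The point $(a,y)$ lies in $\ns{B}$ for a band $B=L(f,f')$, with
modulus $m$.

\emph{Case 1: $y$ is at a finite distance from an edge}, say
$y=f(a)+\delta$. Take a nonzero integer vector $u\in C(L')$, and let $w=tu$
with $t$ large and sufficiently divisible. By (C2), the point $x=a-w$ lies in
$\ns{L'}$ and satisfies $(x,f(x){+}\delta')\in U$ for
$1\leq\delta'\leq D$. As $\delta\leq\theta|w|$ for large $t$,
Prop.~\ref{prop:edge} gives $(a,y)\in U$.

\emph{Case 2: $y$ is infinitely far from both edges.} Since $U$ is open and
contains $(a,y')$ for all free $y'\in\ns{\Nat}$, saturation shows that $U$
misses only finitely many points of $\{a\}\times\ns{\Nat}$. Thus
$(a,y{+}\delta)\in U$ for some $\delta\in m\Nat$. As in (C1), transfer gives
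an integer vector $u\in C(L)$ with $\bar f(u)<\bar g(u)<\bar f'(u)$; the last
inequality is omitted if $f'=\infty$. So $(u,\bar g(u))\in C(B)$. For $t$
large and sufficiently divisible, (C2) gives
\[
(a,y{+}\delta)-t(u,\bar g(u))\in U\cap\ns{B},
\]
and by (C4) the vector $t(u,\bar g(u))-(0,\delta)$ is safe on $B$. Their sum
$(a,y)$ lies in $U$.
\qed
\end{proof}

\subsubsection*{Directed sets of runs.}
To deal with the free values, we split a net-definable set into pieces that
behave like convex sets at infinity.

Let $X\subseteq\Nat^{d+1}$ be net-definable. For each of the first $d{+}1$
places of its net, add a transition that removes one token from that place. A
\emph{run} is now a firing sequence $\rho$ from $M_0$ to the zero marking,
and $h(\rho)\in\Nat^{d+1}$ counts the occurrences of the added transitions.
Then $X$ is the set of all values $h(\rho)$. By splitting each transition
into a consuming half and a producing half, we may assume that the net is a
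vector addition system, as in the papers cited below.

For a run $\rho\colon M_0\trans{t_1}M_1\cdots\trans{t_l}M_l$, we write
$\rho\trianglelefteq\rho'$ if $\rho'$ is a run of the form
$\sigma_0t_1\sigma_1\cdots t_l\sigma_l$ in which each displayed $t_i$ fires
from a marking that is at least $M_{i-1}$ in every component. This order is
due to Jan\v{c}ar~\cite{Jancar90} (see also~\cite{Leroux11}). It is a
well-quasi-order by the lemmas of Dickson and Higman.

If also
$\rho\trianglelefteq\rho''=\sigma'_0t_1\sigma'_1\cdots t_l\sigma'_l$, then by
monotonicity
$\sigma_0\sigma'_0t_1\sigma_1\sigma'_1\cdots t_l\sigma_l\sigma'_l$ is a run
above both $\rho'$ and $\rho''$. Its value is $h(\rho')+h(\rho'')-h(\rho)$.
It follows that
\[
\calP_\rho=\{h(\rho')-h(\rho)\mid\rho\trianglelefteq\rho'\}
\]
is a monoid, that $h(\rho)+\calP_\rho\subseteq X$, and that
$\rho\trianglelefteq\rho'$ implies $\calP_\rho\subseteq\calP_{\rho'}$.

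\begin{lemma}\label{lem:klm}\textup{\cite{LS15}}
One can compute a decomposition of the set of all runs into a finite union of
nonempty sets $\Omega_1,\dots,\Omega_r$ that are directed, i.e., any two runs
in $\Omega_i$ have an upper bound in $\Omega_i$. Each $\Omega_i$ consists of
the runs that follow a given chain of finite strongly connected graphs and
have given values in given places when entering and leaving each graph.
\end{lemma}

In the terminology of~\cite{LS15}, the sets $\Omega_i$ are the sets of runs
of the perfect marked witness graph sequences produced by the KLMST
algorithm, and directedness says that their downward closures are ideals.
Each set $h(\Omega_i)$ is effectively net-definable. The graphs become a
finite control, and each of the finitely many tests is postponed to the end
of the run by keeping a copy of the tested place that is no longer updated
after the moment of the test.

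\begin{proposition}\label{prop:pieces}
Given a net-definable set $X$, one can compute net-definable sets
$X_1,\dots,X_r$ with union $X$, for which there are sets $\calP_i$ of integer
vectors such that:
\begin{enumerate}[a)]
\item the difference of any two points of $X_i$ lies in $\grp{\calP_i}$;
\item if $X_i$ contains infinitely many points of a progression $b+\Nat u$,
then $\calP_i$ contains a positive multiple of $u$;
\item for each finite $F\subseteq\calP_i$ there is $b\in X_i$ with
$b+\mon{F}\subseteq X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $X_i=h(\Omega_i)$ and $\calP_i=\bigcup_{\rho\in\Omega_i}\calP_\rho$. For
a), take a common upper bound of two runs. For b), take runs in $\Omega_i$
with values $b+n_1u,b+n_2u,\dots$, where $n_1<n_2<\cdots$; one of them is
below a later one. For c), directedness gives a single $\rho\in\Omega_i$ with
$F\subseteq\calP_\rho$, and we take $b=h(\rho)$.
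\qed
\end{proof}

We call $X\subseteq\Nat^{d+1}$ \emph{tall} if at least one of its columns is
infinite.

\begin{proposition}\label{prop:tall}
It is decidable if a given net-definable set is tall.
\end{proposition}

\begin{proof}
The set is tall iff there are runs $\rho\trianglelefteq\rho'$ with
$h(\rho')-h(\rho)=(0,\dots,0,k)$ and $k>0$. One direction holds because
$\trianglelefteq$ is a well-quasi-order, and the other because $\calP_\rho$
is a monoid.

We search for such runs by a net with three copies of each place $p$, called
\emph{base}, \emph{excess} and \emph{debt}, and with one more place holding
the total debt. Initially the base is $M_0$ and the other copies are empty.
In the \emph{normal mode} the net fires transitions on the base. It can
switch at any time to the \emph{insertion mode}, in which it may
\begin{itemize}
\item move a token of $p$ from base to excess, incrementing the debt of $p$;
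\item move a token of $p$ back, decrementing the debt of $p$;
\item fire on the excess any transition that is not counted in the first $d$
coordinates of~$h$.
\end{itemize}
The transition that returns to the normal mode tests the total debt for zero.
We ask if the net can end in the normal mode with all copies empty, having
inserted at least one transition counted in the last coordinate of $h$.

Each insertion phase restores the base. So in a successful computation the
normal steps form a run $\rho$, while the sum of base and excess performs a
run $\rho'$ as required. Conversely, given $\rho\trianglelefteq\rho'$, we
simulate each inserted $\sigma_i$ by borrowing the whole base, firing
$\sigma_i$, and repaying. The claim thus follows from Lemma~\ref{lem:reach}.
\qed
\end{proof}

\subsubsection*{Nets that approximate a universal quantifier.}
Let $X\subseteq\Nat^{d+1}$ be net-definable, $H\subseteq\Rat^d$ a flat,
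$m\geq1$, and $E$ a finite set of affine functions. Let $X_1,\dots,X_r$ be
the pieces of $X\cap(H\times\Rat)$ computed by Prop.~\ref{prop:pieces}. We
define $A(X,H,m,E)$ as the set of all $x\in\Nat^d$ that either lie outside
$H$ or satisfy both of the following conditions.
\begin{enumerate}
\item For each $f\in E$, if $f(x)\in\Nat$, then $(x,f(x))\in X$.
\item For each $c\in\{0,\dots,m{-}1\}$ there are $s\in\{1,\dots,r\}$, indices
$i_1,\dots,i_s$, and numbers $y_1,z_1,\dots,y_{s-1},z_{s-1},y_s$, all
congruent to $c$ modulo $m$, such that
\begin{itemize}
\item $y_1=c$, and $y_j\leq z_j$ and $y_{j+1}=z_j+m$ for $j<s$;
\item $(x,y_j)\in X_{i_j}$ for $j\leq s$, and $(x,z_j)\in X_{i_j}$ for $j<s$;
\item $X_{i_s}$ is tall.
\end{itemize}
\end{enumerate}
Condition 2 cuts each residue class of the column into at most $r$ intervals
and tests only their ends. By Prop.~\ref{prop:tall} we can write the
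definition as a positive formula without $\forall$, so $A(X,H,m,E)$ is
effectively net-definable.

\begin{proposition}\label{prop:approx}
\begin{enumerate}[a)]
\item We always have $\forall X\subseteq A(X,H,m,E)$.
\item For all $X$ and $H$ there is $m$ such that the following holds for
every $E$. If $a\in A(X,H,m,E)^\circ$ is generic in $H$, then
$(a,y)\in X^\circ$ for all $y\in\ns{\Nat}$ that are free over $a$ or equal to
$f(a)$ with $f\in E$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Let $x\in H\cap\forall X$. Condition 1 is clear. For condition 2, start
with $y_1=c$. Having $y_j$, choose a piece $X_{i_j}$ containing $(x,y_j)$. If
its column over $x$ is infinite, stop. Otherwise let $z_j$ be the largest
element of this column that is congruent to $c$, and continue with
$y_{j+1}=z_j+m$. No piece is chosen twice, so we stop within $r$ steps.

b) Choose $m$ so that $(0,\dots,0,m)\in\grp{\calP_i}$ for each $i$ such that
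the span of $\calP_i$ contains the last coordinate axis. By
Prop.~\ref{prop:commute}, the point $a$ satisfies conditions 1 and 2 over
$\ns{\Nat}$, with $X^\circ$ and $X_i^\circ$ in place of $X$ and $X_i$.
Condition 1 settles the values $f(a)$.

Let $y$ be free over $a$, and use condition 2 for its residue $c$. If $y$ is
one of the numbers $y_j,z_j$, we are done. Otherwise, for some $j$ and for
$i=i_j$, one of the following holds:
\begin{enumerate}[(i)]
\item $y_j<y<z_j$, and $(a,y_j),(a,z_j)\in X_i^\circ$;
\item $y_j<y$, $(a,y_j)\in X_i^\circ$, and $X_i$ is tall.
\end{enumerate}
By Prop.~\ref{prop:pieces}a) and~c), $X_i$ lies in a flat
$H'\subseteq H\times\Rat$ such that $V(H')$ is the span of $\calP_i$. This
span contains the last axis: in case (i) because $y_j\neq z_j$, and in case
(ii) by Prop.~\ref{prop:pieces}b). So $\ns{H'}$ contains the generic point
$(a,y)$, and hence $H'=H\times\Rat$.

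The point $(a,y_j)$, and in case (i) also $(a,z_j)$, lies in the extension of
a linear subset of $X_i$. By Prop.~\ref{prop:pieces}b) we can choose a finite
$F\subseteq\calP_i$ that generates $\grp{\calP_i}$ and contains a positive
multiple of each nonzero period of these linear sets. In case (ii) we also
put a positive multiple of $(0,\dots,0,1)$ in $F$. Take $b\in X_i$ with
$b+\mon{F}\subseteq X$.

Let $\ell\geq0$ be one of the inequalities that define $\cone(F)$ in
$V(H')$. The value $\ell(a,y_j)$, and in case (i) also $\ell(a,z_j)$, is
bounded below by a standard number. The same then holds for $\ell(a,y)$. In
case (i) it lies between these two values, and in case (ii) it is at least
$\ell(a,y_j)$. Since $(a,y)$ is generic in $H'$, the value $\ell(a,y)$ is
infinite, and therefore positive. Moreover,
\[
(a,y)-b=\big((a,y_j)-b\big)+(0,\dots,0,y-y_j)\in\ns{\grp{F}}
\]
by Prop.~\ref{prop:pieces}a) and the choice of $m$. By~(\ref{eq:deep}) and
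transfer, $(a,y)$ lies in the extension of the linear set
$b+\mon{F}\subseteq X$.
\qed
\end{proof}

\subsubsection*{Proof of Theorem~\ref{th:main}.}
We define families $\calF_k$ of net-definable subsets of $\Nat^k$. Let
$\calF_n=\{R\}$. For $k<n$, let $\calF_k$ consist of the finite intersections
of the following sets, where $X$ ranges over $\calF_{k+1}$:
\begin{itemize}
\item the sets $\exists X$, if $Q_{k+1}=\exists$;
\item the sets $A(X,H,m,E)$ for all $H,m,E$, if $Q_{k+1}=\forall$.
\end{itemize}
Each $\calF_k$ is effectively enumerable. By Prop.~\ref{prop:approx}a), each
member of $\calF_k$ contains $R_k$.

Call $X\in\calF_k$ \emph{exact on} a flat $H\subseteq\Rat^k$ if every point
of $X^\circ$ that is generic in $H$ belongs to $U_k$. We claim that
\begin{equation}\label{eq:claim}
\text{for each flat $H\subseteq\Rat^k$, some member of $\calF_k$ is exact on
$H$.}
\end{equation}
Exactness passes to subsets, so by taking intersections~(\ref{eq:claim}) also
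gives one member that is exact on finitely many given flats. The claim is
trivial for $k=n$. Assume it for $k{+}1$, and fix $H\subseteq\Rat^k$.

\medskip

\emph{The case $Q_{k+1}=\forall$.} The set $U_{k+1}$ is open and tame
(Props.~\ref{prop:open} and~\ref{prop:tame}), so Prop.~\ref{prop:few} gives a
finite set $E$ for $U_{k+1}$ and $H$. Choose $X\in\calF_{k+1}$ that is exact
on $H\times\Rat$ and on the graphs over $H$ of all $f\in E$. Choose $m$ by
Prop.~\ref{prop:approx}b). Let $a\in A(X,H,m,E)^\circ$ be generic in $H$, and
let $y\in\ns{\Nat}$ be free over $a$ or equal to $f(a)$ with $f\in E$. Then
$(a,y)\in X^\circ$, and exactness gives $(a,y)\in U_{k+1}$. By
Prop.~\ref{prop:few}, $a\in U_k$. Thus $A(X,H,m,E)$ is exact on $H$.

\medskip

\emph{The case $Q_{k+1}=\exists$.} Choose $X\in\calF_{k+1}$ that is exact on
$H^+=H\times\Rat$. By Prop.~\ref{prop:nettame} and saturation, the integer
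points of $H^+$ are covered by finitely many cells in $H^+$ on which $\ns{X}$
is stable, together with finitely many proper subflats $H_1,\dots,H_p$.
Choose $X'\in\calF_{k+1}$ with $X'\subseteq X$ that is exact on all $H_i$. We
show that $\exists X'$ is exact on $H$.

Let $a\in(\exists X')^\circ$ be generic in $H$. By Prop.~\ref{prop:commute}
there is $y$ with $(a,y)\in(X')^\circ$. If $y$ is free over $a$, then
$(a,y)\in U_{k+1}$, and we are done. So let $y=f(a)$. The point $(a,y)$ is
generic in the graph of $f$ over $H$, which has codimension $1$ in $H^+$. If
$(a,y)\in\ns{H_i}$ for some $i$, then $H_i$ is this graph, and again
$(a,y)\in U_{k+1}$.

Otherwise $(a,y)\in\ns{L}$ for one of the cells $L$. Then $(a,y)\in\ns{S}$
for a semilinear $S\subseteq X\cap L$. By (C4) there is a vector $(v,\eta)$,
safe for $\ns{X}$ on $L$, with $\eta\neq\bar f(v)$. The semilinear set
$S'=S+\Nat(v,\eta)$ is contained in $X$. For all sufficiently divisible
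$t\in\Nat$, (C2) gives $(a,y)-t(v,\bar f(v))\in\ns{S}$, and hence
\[
\big(a,\ y+t(\eta-\bar f(v))\big)\in\ns{S'}.
\]
The column of $\ns{S'}$ over $a$ is thus internal and has infinitely many
elements. Being uncountable, it contains some $y'$ that is free over $a$. Now
$(a,y')\in X^\circ$, and exactness on $H^+$ gives $(a,y')\in U_{k+1}$. So
$a\in U_k$, which completes the proof of~(\ref{eq:claim}).

\medskip

If $U_0\neq\emptyset$, then Prop.~\ref{prop:open} gives a semilinear
$S\subseteq R$ for which the sentence is true, and by monotonicity it is true
for $R$. If $U_0=\emptyset$, we apply~(\ref{eq:claim}) to the one-point flat
$\Rat^0$. This shows that $\calF_0$ contains the empty set, so
$R_0=\emptyset$ and the sentence is false. We have proved the second
statement of the theorem. For the first, run two procedures in parallel.
\begin{enumerate}
\item Enumerate the languages $\sigma_1^*\cdots\sigma_l^*$ over the
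transitions of the net for $R$. For each, compute the semilinear subset of
$R$ that it reaches, and evaluate~(\ref{eq:sentence}) on this subset in
Presburger arithmetic. Answer YES if it is true.
\item Enumerate the members of $\calF_0$, and test each for emptiness by
Lemma~\ref{lem:reach}. Answer NO if it is empty.
\end{enumerate}
Both answers are correct. The first procedure halts on true sentences by
Lemma~\ref{lem:flat}, and the second halts on false ones.
\qed

\section{Additional remarks}\label{sec:rem}

\subsubsection*{Liveness under arbitrary quantifiers.}
A marking $M$ is \emph{live} if, from each marking in $\rset{M}$, every
transition can eventually fire. The markings from which some transition can
never fire form a computable downward closed set. The net constructed
in~\cite{Jancar17} generates one of them and then fires the transitions
backwards, which shows that the non-live markings form a net-definable set.

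A set $Z$ is a \emph{home-space} for $M$ if it can be reached from every
marking in $\rset{M}$. For semilinear $Z$, Jan\v{c}ar and Leroux~\cite{JL24}
compute a semilinear set that is reachable from $M$ exactly when $Z$ is not a
home-space for $M$. So this failure is net-definable as well. Passing to
negations, we obtain the following.

\begin{corollary}
Truth is decidable for sentences built by $\land,\lor,\exists,\forall$ from
Presburger formulas and from the atoms ``$M$ is live'', ``$M'$ is not
reachable from $M$'', and ``$Z$ is a home-space for $M$'' with $Z$
semilinear.
\end{corollary}

This covers question~(\ref{eq:scalable}). It also covers variants such as
``for all sufficiently large $x$ there is $y$ such that $(x,y')$ is live for
all $y'\geq y$''.

\subsubsection*{False sentences need not have semilinear refutations.}
By Theorem~\ref{th:main}, the existential choices in a true positive sentence
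can be made by Presburger-definable functions, which grow at most linearly.
There is no dual statement. Let $R=\{(x,y)\mid y\leq2^x\}$. The sentence
$\exists x\,\forall y:(x,y)\in R$ is false, yet it is true for every
semilinear $S\supseteq R$. Otherwise the least $y$ with $(x,y)\notin S$ would
be a Presburger-definable function of $x$ exceeding $2^x$. So the second
procedure above cannot simply enumerate semilinear supersets of $R$.

\subsubsection*{Formulas with free variables.}
A set defined by a positive formula has the form $R_k$, and
$R_k=U_k\cap\Nat^k$. Here $\supseteq$ follows from Prop.~\ref{prop:open}, and
$\subseteq$ follows from~(\ref{eq:claim}) applied to one-point flats. This
lets us extend two known properties of net-definable sets
(see~\cite{Leroux11,KLM89}).

\begin{corollary}
Two disjoint sets defined by positive formulas are separated by a computable
semilinear set. A subset of $\Nat$ defined by a positive formula is
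effectively semilinear.
\end{corollary}

\begin{proof}
Write the two sets as $Y=U\cap\Nat^k$ and $Y'=U'\cap\Nat^k$, with $U,U'$
tame. By saturation, $\Nat^k$ is a finite union of cells on which both $U$
and $U'$ are stable, with a common modulus $m$. If $x\in Y$ and $x'\in Y'$
lay in the same cell and were congruent modulo $m$, then (C4) would give safe
vectors $w,w'$ with $x+w=x'+w'\in Y\cap Y'$. Hence the residue classes of
cells that meet $Y$ together form a separator.

For $k=1$, each such class is a point or an arithmetic progression, and by
stability $Y$ either misses it or contains all but finitely many of its
elements. In both statements the required semilinear set can be found by
enumeration, as candidates can be checked by Theorem~\ref{th:main}.
\qed
\end{proof}

\subsubsection*{Quantifying over reachable markings.}
As recalled in Section~\ref{sec:intro}, a single negative occurrence of
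reachability next to a positive one gives undecidability. Restricting a
universal quantifier to $\rset{M_0}$ introduces such an occurrence. For the
reachability graphs studied in~\cite{DDMM12}, Theorem~\ref{th:main} therefore
decides the positive theory when $\rset{M_0}$ is semilinear, but it does not
cover the general case.

\subsubsection*{Open complexity status.}
The problem $\pfo$ includes reachability and is thus
Ackermann-hard~\cite{CO21,Leroux21}. Our algorithm works by enumeration and
gives no upper bound. Moreover, a net for $A(X,H,m,E)$ uses copies of the
pieces of $X$, whose number is not known to have a primitive recursive bound.
We leave open whether the whole positive theory can be decided in
Ackermannian time.

\end{document}
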